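\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{outline}{Outline and conventions}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mul}[2]{\mathrm{M}_{#1,#2}}
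\newcommand{\Con}[2]{\mathrm{C}_{#1,#2}}

\title{Generators of small support for the Johnson filtrations of the mapping class group and $\Aut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Church and Putman proved that the $k$th term of the Johnson filtration of the mapping class group is generated by elements supported on homologically standard subsurfaces whose genus depends only on $k$. Their proof gives no bound on this genus. We show that genus $k+3$ suffices on any surface of genus at least $k+5$, and that genus $k+1$ does not. For $\Aut(F_n)$, we show that the optimal rank is exactly $k+2$. The main new ingredient is an explicit stable range for the integral images of all the Johnson homomorphisms of a surface.
\end{abstract}

\section{Introduction}

Write $\Sigma_g^1$ for a compact oriented surface of genus $g$ with one boundary component, $\Mod_g^1$ for its mapping class group, and $\pi$ for its fundamental group, based on the boundary. Let $\pi=\gamma_1(\pi)\supset\gamma_2(\pi)\supset\cdots$ be the lower central series. The {\em Johnson filtration} consists of the groups
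\[\I_g^1(k)=\ker\big(\Mod_g^1\rightarrow\Aut(\pi/\gamma_{k+1}(\pi))\big)\qquad(k\geq1).\]
Its first term is the {\em Torelli group} $\I_g^1$. In the same way, the action on $F_n/\gamma_{k+1}(F_n)$ defines subgroups $\IA_n(k)$ of $\Aut(F_n)$, the first of which is denoted $\IA_n$.

The first terms of these filtrations have generators of very small support. By work of Birman, Powell and Johnson \cite{Birman,Powell,Johnson1}, for $g\geq3$ the group $\I_g^1$ is generated by bounding pair maps lying on genus $2$ subsurfaces. Johnson \cite{Johnson1,Johnson2} proved that $\I_g^1(2)$ is generated by twists about curves that bound subsurfaces of genus $1$ or $2$. Magnus \cite{Magnus} found generators for $\IA_n$ that each involve at most three basis elements. Church and Putman \cite{CP} showed that something similar holds for every $k$. Their result uses the following notions.

\begin{definition}
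Fix a symplectic basis $\{a_1,b_1,\ldots,a_g,b_g\}$ for $H_1(\Sigma_g^1)$. A subsurface $Y\subset\Sigma_g^1$ is {\em homologically standard of type $S\subset\{1,\ldots,g\}$} if it is connected, it has one boundary component, and $H_1(Y)$ is spanned by the $a_i$ and $b_i$ with $i\in S$.

Fix a basis $X$ for $F_n$. A splitting $F_n=A\ast B$ is {\em homologically standard of type $S\subset X$} if $H_1(A)$ and $H_1(B)$ are spanned by the classes of $S$ and of $X\setminus S$. Its {\em rank} is $|S|$. An automorphism is {\em supported} on this splitting if it preserves $A$ and fixes $B$ pointwise.
\end{definition}

Church and Putman proved that there are constants $G_k$ and $B_k$, independent of $g$ and $n$, with the following properties. The group $\I_g^1(k)$ is generated by elements supported on homologically standard subsurfaces of genus at most $G_k$, and $\IA_n(k)$ is generated by elements supported on homologically standard splittings of rank at most $B_k$. They showed that these constants must grow at least linearly. Their existence proof rests on a Noetherian property, and it leaves open the problem of bounding them from above. To our knowledge, no explicit value of $G_k$ was known for any $k\geq3$.

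We solve this problem to within $1$ for surfaces of large genus, and exactly for free groups.

\begin{maintheorem}
\label{theorem:mod}
Fix $k\geq1$. For $g\geq k+5$, the group $\I_g^1(k)$ is generated by elements supported on homologically standard subsurfaces of genus $k+3$. For $g\geq k+2$, it is not generated by elements supported on homologically standard subsurfaces of genus at most $k+1$.
\end{maintheorem}

\begin{maintheorem}
\label{theorem:aut}
Fix $k\geq1$. For all $n$, the group $\IA_n(k)$ is generated by elements supported on homologically standard splittings of rank at most $k+2$. For $n\geq k+2$, this rank cannot be lowered.
\end{maintheorem}

\noindent
In particular, $\I_g^1(k)$ is the normal closure of $\I_{k+3}^1(k)$ in $\Mod_g^1$ for $g\geq k+5$, and the value $G_k=k+4$ works for all $g$.

\begin{remark}
We do not know whether genus $k+2$ suffices in Theorem \ref{theorem:mod}. Also, our lower bounds use the restriction to homologically standard supports. For arbitrary subsurfaces with one boundary component, the lower bound in \cite{CP} is $k/2$.
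\end{remark}

\begin{remark}
For the lower central series of $\I_g^1$ or $\IA_n$, one can control supports by writing down iterated commutators of generators. This does not work for the Johnson filtrations, whose terms are larger in general (see \cite{Bartholdi} for $\IA_n$). The finite generation theorems of Church--Ershov--Putman \cite{CEP} address a different question, since they do not control the supports of the generators.
\end{remark}

The difficulty for surfaces is that the groups $\I_g^1(k)/\I_g^1(k+1)$ are not known integrally for general $k$. We find their stable range without computing them. For a finite set $X$, let $H_X$ be the lattice with symplectic basis $\{a_x,b_x\mid x\in X\}$ and let $L_{j}(H_X)$ be the degree $j$ part of the free Lie ring on $H_X$. Set
\[\D_k(X)=\Hom(H_X,L_{k+1}(H_X))\cong H_X\otimes L_{k+1}(H_X).\]
For $S\subset X$ we have $\D_k(S)\subset\D_k(X)$. When $|X|=g$, the $k$th Johnson homomorphism identifies $\I_g^1(k)/\I_g^1(k+1)$ with a subgroup $\J_k(X)$ of $\D_k(X)$.

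\begin{maintheorem}
\label{theorem:image}
Fix $k\geq1$ and a finite set $X$ with $|X|\geq k+3$.
\begin{enumerate}
\item If $S\subset X$ and $|S|\geq k+3$, then $\J_k(X)\cap\D_k(S)=\J_k(S)$.
\item The group $\J_k(X)$ is the sum of its subgroups $\J_k(X)\cap\D_k(X\setminus\{x\})$ for $x\in X$.
\item The group $\J_k(X)$ is the colimit of the abelian groups $\J_k(S)$ over the sets $S\subset X$ with $3\leq|S|\leq k+4$.
\end{enumerate}
\end{maintheorem}

The first conclusion implies that adding handles does not help to realize an automorphism of a free nilpotent group by a mapping class. For $g'\geq g$, write $\pi'=\pi_1(\Sigma_{g'}^1)=\pi\ast\pi_1(\Sigma_{g'-g}^1)$. An automorphism of $\pi/\gamma_{k+1}(\pi)$ extends to $\pi'/\gamma_{k+1}(\pi')$ by fixing the second factor.

\begin{maincorollary}
\label{corollary:realize}
Fix $k\geq 1$ and $g'\geq g\geq k+2$. An automorphism of $\pi/\gamma_{k+1}(\pi)$ is induced by an element of $\Mod_g^1$ if and only if its extension is induced by an element of $\Mod_{g'}^1$.
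\end{maincorollary}

\begin{remark}
The plan of inducting on $k$ by presenting the graded quotients as FI-modules comes from \cite{CP}. To make it effective, we use the stable and local degrees of Church--Miller--Nagpal--Reinhold \cite{CMNR}. Two further ideas produce a bound of slope $1$. First, we compare the filtration $\I_g^1(k)$ with the filtration $[\I_g^1,\I_g^1(k)]$. This builds $\J_k$ by repeatedly taking kernels and cokernels of maps between groups of tensors of degree at most $k+4$. Second, averaging over a finite group of symmetries of each handle removes a factor of $2$ from the general estimates for FI-modules.
\end{remark}

\begin{outline}
In \S\ref{section:johnson} we collect the facts we need about the Johnson homomorphisms. In \S\ref{section:mod} we deduce Theorem \ref{theorem:mod} and Corollary \ref{corollary:realize} from Theorem \ref{theorem:image}. Theorem \ref{theorem:aut} is proved in \S\ref{section:aut}, which does not use the results on surfaces. Theorem \ref{theorem:image} is proved in \S\ref{section:image}.

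We write $[g]=\{1,\ldots,g\}$, and we abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S\cup x$ and $S\setminus x$. Homology of spaces and groups has integer coefficients. All colimits are taken in abelian groups.
\end{outline}

\section{The Johnson homomorphisms}
\label{section:johnson}

See \cite{Morita,Kuno} for the standard facts in this paragraph. Identify $H_1(\Sigma_g^1)$ with $H_{[g]}$. For $\phi\in\I_g^1(k)$, the formula $x\mapsto\phi(x)x^{-1}$ defines a homomorphism from $H_{[g]}$ to $\gamma_{k+1}(\pi)/\gamma_{k+2}(\pi)=L_{k+1}(H_{[g]})$. This gives the {\em Johnson homomorphism}
\[\tau_k\colon\I_g^1(k)\longrightarrow\D_k([g]),\]
whose kernel is $\I_g^1(k+1)$. Its image is invariant under the symplectic group, so $\J_k(X)$ is well defined for every finite set $X$. We have $[\I_g^1(i),\I_g^1(j)]\subset\I_g^1(i+j)$. If elements of $\D_k$ are viewed as derivations of the free Lie ring, then commutators correspond to brackets. Finally, $\J_1(X)=\wedge^3H_X$, where $u\wedge v\wedge w$ is the derivation
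\[h\mapsto\langle h,u\rangle[v,w]+\langle h,v\rangle[w,u]+\langle h,w\rangle[u,v].\]

Let $Y\subset\Sigma_g^1$ be a connected subsurface with one boundary component. There is a splitting $\pi=\pi_1(Y)\ast B$ such that mapping classes supported on $Y$ preserve $\pi_1(Y)$ and fix $B$ pointwise. Such a mapping class therefore lies in $\I_g^1(k)$ exactly when it lies in the $k$th term of the Johnson filtration of $Y$, and $\tau_k$ is natural under the inclusion of $Y$. In particular, if $Y$ is homologically standard of type $S$, then the elements of $\I_g^1(k)$ supported on $Y$ have image $\J_k(S)\subset\D_k([g])$.

\begin{lemma}
\label{lemma:conjugate}
Any two homologically standard subsurfaces of the same type differ by an element of $\I_g^1$.
\end{lemma}
\begin{proof}
Let $Y$ and $Y'$ have type $S$. They have the same genus, so some $f\in\Mod_g^1$ takes $Y$ to $Y'$. Then $f$ preserves $H_S$ and $H_S^{\perp}$. The complement of $Y$ contains a subsurface with one boundary component and with homology $H_S^\perp$. Mapping class groups surject onto symplectic groups, so we can make $f$ act trivially on homology by precomposing it with mapping classes supported on this subsurface and on $Y$.
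\end{proof}

We next fix one subsurface of each type. Draw a convex $g$-gon in the interior of a disk and number its vertices cyclically. Center a very small round disk at each vertex. Build $\Sigma_g^1$ by replacing the $i$th small disk with a one-holed torus carrying $a_i$ and $b_i$, which we call the {\em $i$th handle}. For nonempty $S\subset[g]$, let $D_S$ be the convex hull of the small disks indexed by $S$, and let $\Sigma_S$ be the corresponding subsurface. Write $\I_S(k)$ for the group of elements of $\I_g^1(k)$ supported on $\Sigma_S$.

If $S\subset S'$, then $\Sigma_S\subset\Sigma_{S'}$. If $S$ is an interval and $T$ is disjoint from $S$, then $\Sigma_S$ and $\Sigma_T$ are disjoint.

We need two theorems about the Torelli group itself.

\begin{theorem}[{Church--Putman, \cite[\S4]{CP}; see also \cite{CEP}}]
\label{theorem:three}
For $g\geq3$, the group $\I_g^1$ is generated by the subgroups $\I_T(1)$ with $|T|=3$.
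\end{theorem}

\begin{theorem}[{Johnson, \cite{Johnson3}}]
\label{theorem:abelianization}
Let $g\geq3$ and $H=H_1(\Sigma_g^1)$. The group $H_1(\I_g^1)$ has a filtration with quotients
\[\wedge^3H,\qquad(\wedge^2H)\otimes\Z/2,\qquad H\otimes\Z/2,\qquad\Z/2.\]
\end{theorem}

\noindent
More precisely, $\tau_1$ and the Birman--Craggs--Johnson homomorphism identify $H_1(\I_g^1)$ with a fiber product of $\wedge^3H$ and the group of Boolean polynomials of degree at most $3$. This identification is natural under embeddings of surfaces. Hence $H_1(\I_g^1)$ and its filtration are functors of the symplectic lattice $H$.

\section{Generators for $\I_g^1(k)$}
\label{section:mod}

Throughout this section we take Theorem \ref{theorem:image} as given.

\begin{proof}[Proof of Theorem \ref{theorem:mod}]
We prove the first assertion by induction on $k$. The case $k=1$ follows from Theorem \ref{theorem:three}. Assume that it holds for $k$, and fix $g\geq k+6$. Let $N$ be the subgroup generated by the elements of $\I_g^1(k+1)$ supported on homologically standard subsurfaces of genus at most $k+4$. Each such subsurface lies in one of genus exactly $k+4$ by Lemma \ref{lemma:conjugate}, so we must show that $N=\I_g^1(k+1)$.

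The group $N$ is normalized by every mapping class that permutes the lattices $H_{\{i\}}$, and in particular by $\I_g^1$. By induction and Lemma \ref{lemma:conjugate},
\begin{equation}
\label{eqn:induction}
\text{$\I_g^1(k)$ is the normal closure in $\I_g^1$ of the groups $\I_S(k)$ with $|S|=k+3$.}
\end{equation}
The following observation will be used several times.
\begin{itemize}
\item[$(\ast)$] Suppose that two elements of $\I_g^1(k)$ have the same image under $\tau_k$ and are supported on a common homologically standard subsurface of genus at most $k+4$. Then they are equal modulo $N$.
\end{itemize}

\setcounter{step}{0}
\begin{step}
The subgroup $\I_g^1(k)/N$ is central in $\I_g^1/N$.
\end{step}

Take $\phi\in\I_S(k)$ with $|S|=k+3$ and $\psi\in\I_T(1)$ with $|T|=3$. If $|S\cap T|\geq2$, then $|S\cup T|\leq k+4$, so
\begin{equation}
\label{eqn:overlap}
[\phi,\psi]\in\I_{S\cup T}(k+1)\subset N.
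\end{equation}

By \eqref{eqn:induction}, it is enough to show that each $\I_S(k)$ with $|S|=k+3$ is central modulo $N$. Conjugating by a homeomorphism that permutes the handles, we may assume that $S=[k+3]$. By Theorem \ref{theorem:three}, we must then show that $\phi$ commutes with $\psi$ modulo $N$ for every $T$. If $S\cap T=\emptyset$, they have disjoint supports. In view of \eqref{eqn:overlap}, the only remaining case is $T=\{s,y,z\}$ with $s\in S$ and $y,z\notin S$.

By Theorem \ref{theorem:image}(2), we can write $\tau_k(\phi)=\sum_{x\in S}v_x$ with $v_x\in\J_k(S)\cap\D_k(S\setminus x)$. Choose $\phi_x\in\I_S(k)$ with $\tau_k(\phi_x)=v_x$. By $(\ast)$, the element $\phi$ is the product of the $\phi_x$ modulo $N$, so we may treat each $\phi_x$ separately. Theorem \ref{theorem:image}(1) gives
\begin{equation}
\label{eqn:move}
v_x\in\J_k((S\setminus x)\cup c)\qquad\text{for every $c\in[g]\setminus S$.}
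\end{equation}

Suppose first that $x\neq s$, and put $S'=(S\setminus x)\cup y$. By \eqref{eqn:move}, there is some $\phi'\in\I_{S'}(k)$ with $\tau_k(\phi')=v_x$. Both $\phi_x$ and $\phi'$ are supported on $\Sigma_{S\cup y}$, so they are equal modulo $N$. Since $S'\cap T=\{s,y\}$, the element $\phi'$ commutes with $\psi$ modulo $N$ by \eqref{eqn:overlap}.

Now suppose that $x=s$. Since $|S\cup T|=k+5<g$, we can choose $c\notin S\cup T$. We construct homologically standard subsurfaces $Y'\subset Y''$, of types $(S\setminus s)\cup c$ and $S\cup c$, such that
\[\Sigma_S\subset Y''\qquad\text{and}\qquad Y'\cap\Sigma_T=\emptyset.\]
Let $D^+$ be a small convex neighborhood of $D_S$. As $S$ is an interval, $\partial D^+$ contains an arc $\beta$ that lies outside $D_{[g]}$ and passes by every handle in $S$. Join each handle in $S\setminus s$ to $\beta$ by a short outward arc in $D^+$. Join the $c$th handle to $\beta$ by an arc $\eta$ whose interior misses $D_{[g]}\cup D^+$. Let $Y'$ be a thin regular neighborhood of the union of $\beta$, these arcs, and the handles in $(S\setminus s)\cup c$. It misses $\Sigma_T$ because $D_T\subset D_{[g]}$. Let $Y''$ be a slightly thicker regular neighborhood of the union of $\eta$, the $c$th handle, and the subsurface given by $D^+$. These subsurfaces have the required properties.

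By \eqref{eqn:move}, some $\phi'\in\I_g^1(k)$ supported on $Y'$ has $\tau_k(\phi')=v_s$. It commutes with $\psi$, and $(\ast)$ applied to $Y''$ shows that it equals $\phi_s$ modulo $N$.

\begin{step}
We have $N=\I_g^1(k+1)$.
\end{step}

For $3\leq|S|\leq k+4$, the inclusion of $\I_S(k)$ induces a homomorphism from $\J_k(S)=\I_S(k)/\I_S(k+1)$ to $\I_g^1(k)/N$. These homomorphisms are compatible with inclusions of sets, and their target is abelian by Step 1. We thus have maps
\[\colim_{3\leq|S|\leq k+4}\J_k(S)\longrightarrow\I_g^1(k)/N\stackrel{\tau_k}{\longrightarrow}\J_k([g]).\]
The first is onto by \eqref{eqn:induction} and Step 1. The composite is an isomorphism by Theorem \ref{theorem:image}(3). The second map is therefore injective, which completes the induction.

\begin{step}
For $g\geq k+2$, genus $k+1$ does not suffice to generate $\I_g^1(k)$.
\end{step}

Let $E_1=a_1\wedge a_2\wedge a_3$, so that $E_1(b_1)=\pm[a_2,a_3]$. For $3\leq m\leq k+1$, let $P_m=b_m\wedge a_m\wedge a_{m+1}$. This derivation takes $a_m$ to $\pm[a_m,a_{m+1}]$, and it kills $b_1$ and every other $a_i$. Define $E_{j+1}=[P_{j+2},E_j]$ for $1\leq j<k$. Then $E_k\in\J_k([g])$ and
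\[E_k(b_1)=\pm[a_2,[a_3,\ldots,[a_{k+1},a_{k+2}]\ldots]].\]
On the other hand, let $E\in\D_k(S)$ with $|S|\leq k+1$. Either $1\notin S$, in which case $E(b_1)=0$, or $E(b_1)$ omits one of $a_2,\ldots,a_{k+2}$. In both cases, the part of $E(b_1)$ that is multilinear in $a_2,\ldots,a_{k+2}$ is zero. Hence $E_k$ is not a sum of such elements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:realize}]
One direction is clear. For the other, let $\alpha$ be an automorphism whose extension is induced by a mapping class. This hypothesis persists when we compose $\alpha$ with an element of $\Mod_g^1$. The action of $\alpha$ on $H_{[g]}$ is symplectic, so we may assume that it is trivial.

Suppose that $\alpha$ acts trivially on $\pi/\gamma_{l+1}(\pi)$ for some $1\leq l<k$. The formula $x\mapsto\alpha(x)x^{-1}$ defines an element $v\in\D_l([g])$, and our hypothesis shows that $v\in\J_l([g'])$. Since $g\geq l+3$, Theorem \ref{theorem:image}(1) gives $v\in\J_l([g])$. After composing with an element of $\I_g^1(l)$, we may therefore assume that $\alpha$ acts trivially on $\pi/\gamma_{l+2}(\pi)$. Continuing in this way, we reach $\alpha=1$.
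\end{proof}

\section{Generators for $\IA_n(k)$}
\label{section:aut}

Let $X$ be our basis for $F_n$. For $S\subset X$, let $F(S)$ be the subgroup that $S$ generates, and let $\IA_S(k)$ consist of the elements of $\IA_n(k)$ supported on $F(S)\ast F(X\setminus S)$. Every basis for the abelianization of a free group lifts to a free basis. It follows that every homologically standard splitting of type $S$ is the image of this one under an element of $\IA_n$.

For $y\in X$ and $w\in F(X\setminus y)$, let $\Mul{y}{w}$ and $\Con{y}{w}$ be the automorphisms that fix $X\setminus y$ and send $y$ to $wy$ and $wyw^{-1}$, respectively.

\begin{theorem}[{Magnus, \cite{Magnus}; see \cite{DP} for a topological proof}]
\label{theorem:magnus}
The group $\IA_n$ is generated by the elements $\Con{y}{a}$ and $\Mul{y}{[a,b]}$, where the letters appearing are distinct elements of $X$.
\end{theorem}

Let $V_X$ be the abelianization of $F(X)$, and set $\D'_k(X)=V_X^{\ast}\otimes L_{k+1}(V_X)$. As for surfaces, $[\IA_n(i),\IA_n(j)]\subset\IA_n(i+j)$, and there is a Johnson homomorphism $\tau_k\colon\IA_n(k)\rightarrow\D'_k(X)$ with kernel $\IA_n(k+1)$.

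For $k\geq2$, define the {\em trace} $\tr$ on $\D'_k(X)$ as follows. Embed $L_{k+1}(V_X)$ in $V_X^{\otimes(k+1)}$, contract $V_X^\ast$ with the first factor, and project $V_X^{\otimes k}$ to its coinvariants under cyclic permutation. For $k=1$, put $\tr=0$. Let $\K_k(X)=\ker(\tr)$.

\begin{theorem}[{Satoh, \cite{Satoh}; Darn\'e, \cite{Darne}}]
\label{theorem:trace}
If $|S|\geq k+2$, then $\tau_k(\IA_S(k))=\K_k(S)$.
\end{theorem}

\noindent
For $k=1$, this is immediate from Magnus's generators. The next lemma takes the place of Theorem \ref{theorem:image}.

\begin{lemma}
\label{lemma:kernel}
Let $X$ be a finite set with $|X|\geq k+2$.
\begin{enumerate}
\item Fix $a\in X$. The group $\K_k(X)$ is generated by the groups $\K_k(S)$ with $a\in S$ and $|S|=k+2$, together with the elements $x^\ast\otimes w$ where $x\in X$ and $w$ is a Lie monomial in $X\setminus x$.
\item The group $\K_k(X)$ is the colimit of the groups $\K_k(S)$ over the sets $S\subset X$ with $|S|\leq k+3$.
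\end{enumerate}
\end{lemma}
\begin{proof}
Grade $\D'_k(X)$ by $\Z^X$, giving $x$ degree $e_x$ and $x^\ast$ degree $-e_x$. The trace preserves this grading, so we may work in one multidegree $\mu$ at a time. The coordinates of $\mu$ sum to $k$. Let $P\subset X$ be its support. The group $\K_k(S)_\mu$ is zero unless $P\subset S$.

Suppose that $\mu$ has a negative coordinate, say at $x$. Then $\D'_k(X)_\mu$ is spanned by elements $x^\ast\otimes w$ with $w$ a monomial in $X\setminus x$, and these have trace zero. If this group is nonzero, then $|P|\leq k+2$, and $\K_k(S)_\mu$ is the same for all $S\supset P$. Both assertions follow in this multidegree.

Now suppose that $\mu\geq0$, so that $|P|\leq k$. For $S\supset P$ we have
\[\D'_k(S)_\mu=\D'_k(P)_\mu\oplus\bigoplus_{y\in S\setminus P}W_y,\qquad W_y=y^\ast\otimes L_{k+1}(V_X)_{\mu+e_y}.\]
Renaming $y$ identifies all the $W_y$ with a single group $W$. Write $w_y\in W_y$ for the element corresponding to $w\in W$. Its trace does not depend on $y$. Hence for any $c\in S\setminus P$,
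\begin{equation}
\label{eqn:pivot}
\K_k(S)_\mu=\K_k(P\cup c)_\mu\oplus\bigoplus_{y\in S\setminus(P\cup c)}\{w_y-w_c\mid w\in W\}.
\end{equation}
Each summand lies in the value of $\K_k$ on a set of size at most $k+2$ that contains $P\cup c$. To get (1), take $S=X$ and choose $c$ so that $a\in P\cup c$.

For (2), fix $c\in X\setminus P$. Equation \eqref{eqn:pivot} shows that the colimit is generated in multidegree $\mu$ by the groups $\K_k(S)_\mu$ with $|S|\leq k+2$. For such an $S$, the set $S\cup c$ also occurs in the colimit. Applying \eqref{eqn:pivot} to $S\cup c$, we see that the colimit is generated by $\K_k(P\cup c)_\mu$ and the subgroups $\{w_y-w_c\mid w\in W\}$ of $\K_k(P\cup\{c,y\})$. The direct sum of these groups maps isomorphically to $\K_k(X)_\mu$, so the colimit does as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:aut}]
We start with the lower bound. Let $w$ be an iterated commutator of $k+1$ distinct elements of $X\setminus y$. The element $\tau_k(\Mul{y}{w})$ is nonzero and homogeneous, and the support of its multidegree has size $k+2$. It is therefore not in the sum of the groups $\D'_k(S)$ with $|S|\leq k+1$.

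We prove the upper bound by induction on $k$, the case $k=1$ being Theorem \ref{theorem:magnus}. Assume that it holds for $k$, so that $\IA_n(k)$ is the normal closure in $\IA_n$ of the groups $\IA_S(k)$ with $|S|\leq k+2$. Let $N$ be the normal closure in $\IA_n$ of the groups $\IA_S(k+1)$ with $|S|\leq k+3$. We must show that $N=\IA_n(k+1)$, and we may assume that $n\geq k+4$.

\setcounter{step}{0}
\begin{step}
For $y\in X$ and $w\in\gamma_{k+2}(F(X\setminus y))$, we have $\Mul{y}{w}\in N$.
\end{step}

The identities $\Mul{y}{w}\Mul{y}{w'}=\Mul{y}{w'w}$ and $\Con{y}{u}\Mul{y}{w}\Con{y}{u}^{-1}=\Mul{y}{u^{-1}wu}$ show that the $w$ with $\Mul{y}{w}\in N$ form a normal subgroup of $F(X\setminus y)$. By the definition of $N$, this subgroup contains every iterated commutator of $k+2$ basis elements. These commutators normally generate $\gamma_{k+2}(F(X\setminus y))$.

\begin{step}
The subgroup $\IA_n(k)/N$ is central in $\IA_n/N$.
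\end{step}

Take $\phi\in\IA_S(k)$ with $|S|=k+2$. Let $\psi$ be one of Magnus's generators and let $T$ be the set of letters that it involves. We must show that $\phi$ and $\psi$ commute modulo $N$. There are three easy cases.
\begin{itemize}
\item[(i)] If $S\cap T=\emptyset$, then they commute.
\item[(ii)] If $|S\cup T|\leq k+3$, then $[\phi,\psi]\in\IA_{S\cup T}(k+1)\subset N$.
\item[(iii)] If $\psi=\Mul{y}{[a,b]}$ with $y\notin S$, then $\phi\psi\phi^{-1}=\Mul{y}{\phi([a,b])}$. Since $\phi([a,b])$ equals $[a,b]$ modulo $\gamma_{k+2}(F(X\setminus y))$, Step 1 applies.
\end{itemize}
This leaves $\psi=\Mul{y}{[a,b]}$ with $y\in S$ and $a,b\notin S$. Apply Lemma \ref{lemma:kernel}(1) to the set $S\cup a$, and use Theorem \ref{theorem:trace}. Modulo $\IA_{S\cup a}(k+1)\subset N$, we find that $\phi$ is a product of elements of the following two kinds and their inverses.

An element of the first kind lies in $\IA_{S'}(k)$ for a set $S'$ with $a\in S'$ and $|S'|=k+2$. It commutes with $\psi$ modulo $N$, by (ii) if $y\in S'$ and by (iii) otherwise.

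An element of the second kind is $\Mul{x}{w}$, where $x\in S\cup a$ and $w$ is an iterated commutator of $k+1$ elements of $X\setminus x$. If $x=a$, then it is also of the first kind. If $x=y$, then its commutator with $\psi$ is $\Mul{y}{w'}$ for some $w'\in\gamma_{k+3}(F(X\setminus y))$, so Step 1 applies. Otherwise $x\notin T$, and $\psi\Mul{x}{w}\psi^{-1}=\Mul{x}{\psi(w)}$. Here $\psi(w)$ equals $w$ modulo $\gamma_{k+2}(F(X\setminus x))$, so Step 1 applies again.

\begin{step}
We have $N=\IA_n(k+1)$.
\end{step}

For $|S|\in\{k+2,k+3\}$, Theorem \ref{theorem:trace} gives compatible homomorphisms from $\K_k(S)$ to the abelian group $\IA_n(k)/N$. For a smaller set $S$, define such a homomorphism by restricting the one for a superset of size $k+2$. Any two of these supersets are connected by a sequence of them in which consecutive terms have a union of size $k+3$, so the choice does not matter. We obtain maps
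\[\colim_{|S|\leq k+3}\K_k(S)\longrightarrow\IA_n(k)/N\stackrel{\tau_k}{\longrightarrow}\K_k(X).\]
The first is onto by Step 2 and the inductive hypothesis, and the composite is an isomorphism by Lemma \ref{lemma:kernel}(2). The second is thus injective.
\end{proof}

\section{The stable range for $\J_k$}
\label{section:image}

It remains to prove Theorem \ref{theorem:image}. We review FI-modules in \S\ref{section:fi}, sharpen the general estimates for symplectic modules in \S\ref{section:symplectic}, and give the proof in \S\ref{section:imageproof}.

\subsection{FI-modules}
\label{section:fi}

Let $R$ be a commutative Noetherian ring. An {\em FI-module} is a functor from finite sets and injections to $R$-modules. All of our FI-modules are finitely generated, a property that passes to submodules by \cite{CEFN}. An FI-module is {\em torsion-free} if all its structure maps are injective.

For finite sets $T\subset X$, let $K(M;X,T)$ be the chain complex whose degree $i$ term is
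\[\bigoplus_{E\subset T,\ |E|=i}M(X\setminus E)\]
and whose differential is the alternating sum of the maps induced by inclusions. The {\em FI-homology} of $M$ is $H_i(M)(X)=H_i(K(M;X,X))$; see \cite{CE}. A short exact sequence of FI-modules gives a long exact sequence in FI-homology. Let $t_i(M)$ be the largest size of a set on which $H_i(M)$ is nonzero, with $t_i(M)=-1$ if $H_i(M)=0$. Thus $t_0(M)$ is the degree in which $M$ is generated. We call $M$ {\em acyclic} if $H_i(M)=0$ for all $i\geq1$. These are the {\em semi-induced} modules of \cite{CMNR}.

The {\em $a$-fold shift} of $M$ is the FI-module $Y\mapsto M([a]\sqcup Y)$. The complexes $K(M;X,T)$ with $|X\setminus T|=a$ compute its FI-homology.

\begin{definition}
The {\em stable degree} $\delta(M)$ is the smallest value of $t_0$ on a shift of $M$. The {\em local degree} $h(M)$ is the smallest $h\geq-1$ such that $K(M;X,T)$ has no homology in positive degrees whenever $|X\setminus T|>h$.
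\end{definition}

\noindent
By \cite[\S2]{CMNR}, these agree with the invariants denoted there by $\delta$ and $h^{\max}$.

\begin{theorem}[{Church--Ellenberg, \cite[Theorems A and C]{CE}}]
\label{theorem:ce}
Suppose that $t_0(M)\leq a$ and $t_1(M)\leq b$, where $a,b\geq0$.
\begin{enumerate}
\item For $i\geq1$, we have $t_i(M)\leq a+b-1+i$.
\item For all $X$, the group $M(X)$ is the colimit of the $M(S)$ with $S\subset X$ and $|S|\leq\max(a,b)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Church--Miller--Nagpal--Reinhold, \cite[Theorem 2.10 and \S3]{CMNR}}]
\label{theorem:cmnr}
The following hold.
\begin{enumerate}
\item The stable degree does not increase on passing to a submodule or quotient. The stable and local degrees of an extension are at most the maxima of those of its two ends.
\item The kernel and cokernel of a map $M\rightarrow M'$ have local degree at most
\[\max\big(2\delta(M)-2,\ h(M),\ h(M')\big).\]
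\item If $M$ is nonzero and torsion-free, then there is a complex $M\hookrightarrow I^1\rightarrow I^2$ with $I^1$ and $I^2$ acyclic, with $t_0(I^1)\leq\delta(M)$ and $t_0(I^2)\leq\delta(M)-1$, and which is exact at $I^1$ on sets of size greater than $h(M)$.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lemma:saturate}
Let $M$ be torsion-free, and suppose that $2\delta(M)\leq e$ and $h(M)\leq e$ for some $e\geq0$. Then $M$ lies in an FI-module $\overline{M}$ with $t_0(\overline{M})\leq e$ that agrees with $M$ on sets of size greater than $e$. Moreover, $t_0(M)\leq e+1$ and $t_1(M)\leq e+2$.
\end{lemma}
\begin{proof}
Assume that $M\neq0$, and write $\delta=\delta(M)$. Let $\overline{M}$, $B$ and $C$ be the kernel, image and cokernel of the map $I^1\rightarrow I^2$ in Theorem \ref{theorem:cmnr}(3). We claim that $t_i(\overline{M})\leq2\delta+i$ for $i=0,1$.

If $\delta=0$, then $I^2=0$ and the claim is clear. Otherwise $t_0(C)\leq\delta-1$ and $t_1(C)\leq t_0(B)\leq\delta$, so Theorem \ref{theorem:ce}(1) gives $t_{i+2}(C)\leq2\delta+i$. Since $I^1$ and $I^2$ are acyclic, we have $H_1(\overline{M})\cong H_3(C)$, and there is an exact sequence
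\[H_2(C)\longrightarrow H_0(\overline{M})\longrightarrow H_0(I^1).\]
The claim follows.

The quotient $\overline{M}/M$ vanishes on sets of size greater than $e$, so the definition of FI-homology gives $t_{i+1}(\overline{M}/M)\leq e+i+1$. The long exact sequence now shows that $t_i(M)\leq e+i+1$ for $i=0,1$.
\end{proof}

Call an FI-module $P$ {\em split} if each $P(X)$ has a decomposition $\bigoplus_{E\subset X}P[E]$ such that for $S\subset X$, the group $P(S)$ maps isomorphically onto the sum of the $P[E]$ with $E\subset S$. Sorting monomials by the set of indices that they involve, we see that $X\mapsto\wedge^jH_X$, its reduction modulo $2$, and $\D_k$ are split.

\begin{lemma}
\label{lemma:tensor}
If $P$ is split, then $h(P)=-1$. If in addition the $P[E]$ are free $R$-modules, then $h(P\otimes M)\leq h(M)$ for every FI-module $M$.
\end{lemma}
\begin{proof}
Here the tensor product is taken objectwise. We have
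\[K(P\otimes M;X,T)\cong\bigoplus_{E\subset X}P[E]\otimes K(M;X,T\setminus E),\]
which gives the second assertion. For the first, take $M$ to be the constant module $R$. The complex $K(R;X,T\setminus E)$ is contractible if $T\setminus E\neq\emptyset$, and otherwise it is concentrated in degree $0$.
\end{proof}

\subsection{Symplectic modules}
\label{section:symplectic}

Fix $q\in\{2,3\}$ and let $R=\Z[1/q]$.

\begin{definition}
Consider the category whose objects are finite sets and whose morphisms $X\rightarrow X'$ are the symplectic embeddings $H_X\rightarrow H_{X'}$. A {\em symplectic module} is a functor from this category to $R$-modules that is finitely generated as an FI-module. It has {\em weight at most $w$} if it has a finite filtration by symplectic submodules in which each quotient is a subquotient of $X\mapsto R\otimes H_X^{\otimes d}$ for some $d\leq w$.
\end{definition}

Let $\Theta\subset\SL_2(\Z)$ be a subgroup of order $q$. The sum of its elements is the zero matrix. For $x\in X$, let $\Theta$ act on $H_X$ through the summand $H_{\{x\}}$. If $M$ is a symplectic module, then averaging over this action gives an idempotent $\epsilon_x$ on $M(X)$. These idempotents commute with one another and with maps of symplectic modules. Also, $\epsilon_x$ is the identity on the image of $M(X\setminus x)$.

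For a finite set $S$, define an FI-module $M^S$ by
\[M^S(Y)=\prod_{x\in S}(1-\epsilon_x)\prod_{y\in Y}\epsilon_y\cdot M(S\sqcup Y).\]
It is a submodule of a shift of $M$, so it is finitely generated. The functor $M\mapsto M^S$ is exact. We have $M(X)=\bigoplus_{S\subset X}M^S(X\setminus S)$, compatibly with inclusions of sets, and hence
\begin{equation}
\label{eqn:decompose}
K(M;X,T)\cong\bigoplus_{S\subset X}K(M^S;X\setminus S,T\setminus S).
\end{equation}
A similar isotypic decomposition appears in Sam--Snowden's work on $\mathrm{FI}_G$-modules \cite{SS}. Its use for us is that it halves stable degrees.

\begin{lemma}
\label{lemma:half}
Let $M$ have weight at most $w$. If $|S|>w$, then $M^S=0$. If $|S|\leq w$, then $2\delta(M^S)\leq w-|S|$.
\end{lemma}
\begin{proof}
By exactness and Theorem \ref{theorem:cmnr}(1), we may assume that $M(X)=R\otimes H_X^{\otimes d}$ with $d\leq w$. This is the direct sum, over all functions $f\colon[d]\rightarrow X$, of the modules $R\otimes H_{\{f(1)\}}\otimes\cdots\otimes H_{\{f(d)\}}$. The summand indexed by $f$ is killed by $1-\epsilon_x$ if $f^{-1}(x)$ is empty, and by $\epsilon_x$ if $f^{-1}(x)$ is a single point. So if this summand contributes to $M^S(Y)$, then $f$ takes each value in $S$ at least once and takes no value in $Y$ exactly once. Thus $|S|\leq d$, and $f$ takes at most $(d-|S|)/2$ values in $Y$. It follows that $M^S$ is generated in degrees at most $(d-|S|)/2$.
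\end{proof}

\begin{lemma}[Kernels and cokernels]
\label{lemma:key}
Fix $e\geq0$, and let $f\colon M\rightarrow M'$ be a map of symplectic modules of local degree at most $e$. If $M$ has weight at most $e+2$, then the kernel and cokernel of $f$ have local degree at most $e$.
\end{lemma}
\begin{proof}
We first show that for any symplectic module $A$,
\begin{equation}
\label{eqn:local}
h(A)\leq e\quad\Longleftrightarrow\quad h(A^S)\leq\max(-1,\,e-|S|)\ \text{ for all $S$.}
\end{equation}
The forward implication follows from the summands of \eqref{eqn:decompose} with $S\cap T=\emptyset$. The reverse implication follows from \eqref{eqn:decompose} and the inequality
\[|(X\setminus S)\setminus(T\setminus S)|\geq|X\setminus T|-|S|.\]

Now apply Theorem \ref{theorem:cmnr}(2) to $M^S\rightarrow(M')^S$. By Lemma \ref{lemma:half} and \eqref{eqn:local}, each of the three terms in the maximum is at most $\max(-1,e-|S|)$. By exactness, the kernel and cokernel of $f$ therefore satisfy the right side of \eqref{eqn:local}.
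\end{proof}

\subsection{The proof of Theorem \ref{theorem:image}}
\label{section:imageproof}

\begin{proof}[Proof of Theorem \ref{theorem:image}]
Each conclusion asserts that a map of abelian groups is an isomorphism. It is enough to check this after inverting $2$ and after inverting $3$. We therefore fix $R=\Z[1/q]$ as above, and we tensor all abelian groups below with $R$ without changing the notation.

We redefine $\J_l(X)$ to be zero when $|X|<3$, which does not affect the statement. Let $U(X)$ be $H_1(\I_g^1)$ when $g=|X|\geq3$, and zero otherwise. Every symplectic embedding is induced by an embedding of surfaces. By the naturality discussed in \S\ref{section:johnson}, the functors $\J_l\subset\D_l$ are thus symplectic modules of weight at most $l+2$. Likewise, Theorem \ref{theorem:abelianization} shows that $U$ is a symplectic module of weight at most $3$. The graded pieces of $U$ agree with split modules on sets of size at least $3$, so $h(U)\leq2$.

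Set
\[P_0=U\qquad\text{and}\qquad P_i=U\otimes\J_i\quad(i\geq1).\]
Since $\J_i$ takes values in free $R$-modules, for $i\geq1$ the module $P_i$ has a filtration with quotients
\begin{equation}
\label{eqn:pieces}
\wedge^3H\otimes\J_i\qquad\text{and}\qquad(\wedge^jH\otimes\J_i)\otimes\Z/2\quad(0\leq j\leq2).
\end{equation}
In particular, $P_i$ has weight at most $i+5$ for all $i\geq0$.

\setcounter{step}{0}
\begin{step}
There are symplectic submodules $Z_{i,l}\subset P_i$ for $0\leq i<l$ and quotients $Q_{i,l}$ of $\D_l$ for $0\leq i\leq l$ with the following properties. First,
\[Z_{i,i+1}=P_i,\qquad Q_{l,l}=\D_l,\qquad Q_{0,l}=\D_l/\J_l.\]
Second, for $0\leq i<l$ there is an exact sequence
\begin{equation}
\label{eqn:four}
0\longrightarrow Z_{i,l+1}\longrightarrow Z_{i,l}\longrightarrow Q_{i+1,l}\longrightarrow Q_{i,l}\longrightarrow0.
\end{equation}
\end{step}

We construct these over $\Z$ and then tensor with $R$. The construction is modeled on the spectral sequence of a map of filtered groups. On sets of size less than $3$, put $Z_{i,l}=0$ and $Q_{i,l}=\D_l$. In genus $g\geq3$, put
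\[A_l=\I_g^1(l),\qquad C_0=\I_g^1,\qquad C_i=[\I_g^1,A_i]\quad(i\geq1).\]
Then $C_{i+1}\subset C_i\subset A_{i+1}$, so $C_i/C_{i+1}$ is central in $\I_g^1/C_{i+1}$. For $i\geq1$, the commutator map $\I_g^1\times A_i\rightarrow C_i/C_{i+1}$ is therefore a homomorphism in each variable. It is trivial on $\I_g^1\times A_{i+1}$, so it induces a surjection $P_i\rightarrow C_i/C_{i+1}$. For $i=0$, we have $P_0=C_0/C_1$. Define
\[Z_{i,l}=\text{the preimage in $P_i$ of }(C_i\cap A_l)C_{i+1}/C_{i+1},\qquad Q_{i,l}=\D_l/\tau_l(C_i\cap A_l).\]
The three equalities follow from $C_i\subset A_{i+1}$ and $C_0=\I_g^1$.

Given $z\in Z_{i,l}$, represent its image in $C_i/C_{i+1}$ by some $c\in C_i\cap A_l$. This $c$ is unique up to $C_{i+1}\cap A_l$, so $z\mapsto\tau_l(c)$ is a well-defined homomorphism $Z_{i,l}\rightarrow Q_{i+1,l}$. Its cokernel is $Q_{i,l}$. An element $z$ lies in its kernel exactly when $c$ can be chosen with $\tau_l(c)=0$, that is, when $z\in Z_{i,l+1}$. This proves \eqref{eqn:four}. All of these constructions are natural under embeddings of surfaces, so \eqref{eqn:four} is a sequence of symplectic modules.

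\begin{step}
For all $l\geq1$, the modules $\J_l$ and $\D_l/\J_l$ have local degree at most $l+2$.
\end{step}

We prove this together with the assertion that
\begin{equation}
\label{eqn:hypothesis}
h(Z_{i,l})\leq l+2\qquad\text{for $0\leq i<l$,}
\end{equation}
by induction on $l$. For $l=1$, assertion \eqref{eqn:hypothesis} holds because $Z_{0,1}=U$. Assume that it holds for $l$.

Each $Z_{i,l}$ with $i<l$ has weight at most $l+4$, and $h(Q_{l,l})=-1$ by Lemma \ref{lemma:tensor}. Apply Lemma \ref{lemma:key} with $e=l+2$ to the middle map of \eqref{eqn:four}, successively for $i=l-1,l-2,\ldots,0$. This gives
\[h(Q_{i,l})\leq l+2\qquad\text{and}\qquad h(Z_{i,l+1})\leq l+2\qquad(0\leq i<l).\]
In particular, $h(\D_l/\J_l)\leq l+2$. Applying the same lemma to $\D_l\rightarrow\D_l/\J_l$, we get $h(\J_l)\leq l+2$.

To establish \eqref{eqn:hypothesis} for $l+1$, it remains to treat $Z_{l,l+1}=P_l$. By Lemma \ref{lemma:tensor}, each $\wedge^jH\otimes\J_l$ has local degree at most $l+2$. For $j\leq2$, this module has weight at most $l+4$. Lemma \ref{lemma:key}, applied to multiplication by $2$, then gives the same bound for its reduction modulo $2$. All the quotients in \eqref{eqn:pieces} thus have local degree at most $l+2$, and so does $P_l$.

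\begin{step}
Conclusions (1)--(3) hold.
\end{step}

Let $Q=\D_k/\J_k$. For a finite set $S$ and a point $x\notin S$, the kernel of $Q(S)\rightarrow Q(S\cup x)$ is $H_1(K(Q;S\cup x,\{x\}))$. By Step 2, it vanishes when $|S|\geq k+3$. Adding one point at a time, we see that $Q(S)\rightarrow Q(X)$ is injective for such $S\subset X$. This is conclusion (1).

For the other two, consider the torsion-free FI-modules $\J_k^S$. They vanish when $|S|>k+2$. When $|S|\leq k+2$, Lemma \ref{lemma:half}, Step 2 and \eqref{eqn:local} show that $\J_k^S$ satisfies the hypotheses of Lemma \ref{lemma:saturate} with $e=k+2-|S|$. Both $t_0(\J_k^S)$ and $t_1(\J_k^S)$ are thus at most $k+4-|S|$. Taking $T=X$ in \eqref{eqn:decompose}, we find that $t_0(\J_k)$ and $t_1(\J_k)$ are at most $k+4$. Conclusion (3) now follows from Theorem \ref{theorem:ce}(2).

Finally, consider a summand $\J_k^S(Y)$ of $\J_k(X)$, where $Y=X\setminus S$ and $|S|\leq k+2$. Let $\overline{M}$ be the module that Lemma \ref{lemma:saturate} associates to $\J_k^S$. Since $|Y|>k+2-|S|$, the group $\J_k^S(Y)=\overline{M}(Y)$ is spanned by the images of the groups $\overline{M}(Y\setminus y)$ with $y\in Y$. Let $v$ lie in one of these images, and let $y'$ be a new point. Then $v$ has the same image under the inclusion $X\rightarrow X\cup y'$ as under the injection that sends $y$ to $y'$ and fixes $X\setminus y$. This common image lies in
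\[\D_k(X)\cap\D_k((X\setminus y)\cup y')=\D_k(X\setminus y),\]
where the equality holds because $\D_k$ is split. Hence $v\in\J_k(X)\cap\D_k(X\setminus y)$, which proves conclusion (2).
\end{proof}

\end{document}
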